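\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ER}{\ensuremath{\exists\mathbb{R}}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof that Realizability of Free Spaces is \ER-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Fr\'echet distance of two polygonal curves is usually computed from their free space diagram. Akitaya, Buchin, Mirzanezhad, Ryvkin and Wenk asked which diagrams come from curves. They showed that deciding this is \ER-complete in every fixed dimension $d\ge2$, for continuous and for discrete curves. Their proof for continuous curves needs noncrossing linkages, an angle gadget, and a recursive construction of diagrams for $d>2$.

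We give a simpler proof. Any linkage, with crossings allowed, can be encoded by a diagram whose white space consists of congruent diamonds, and the encoding is the same in all dimensions. It also gives hardness when only the cell boundaries are prescribed. To cover the whole theorem, we include a condensed form of the known argument for discrete curves.
\end{abstract}

\section{Introduction}

The free space diagram of two curves records which pairs of points, one on each curve, are at distance at most $\eps$. Alt and Godau~\cite{AG} introduced it to compute the Fr\'echet distance. For point sequences the same role is played by a $0/1$ matrix. Akitaya et al.~\cite{ABMRW} studied the \emph{realizability problem}, in which a diagram or matrix is given and one must decide whether it belongs to some pair of curves in $\R^d$. Their main result is that both versions are \ER-complete for every fixed $d\ge2$. That is, they are equivalent in polynomial time to deciding existential sentences over the reals.

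Most of their work is in the continuous case, where both curves travel together around a linkage. The diagram registers every close encounter of the curves, so the reduction has to predict all of them. It therefore starts from the linkages of Abel et al.~\cite{Abel}, which come with no crossings, a known embedding, rigid subtrees, bounded angles and a guaranteed feature size. An angle gadget keeps the joints flexible, and another gadget is inserted recursively for $d>2$.

\paragraph{Overview.}
Our proof exploits that the diagram does not register encounters of a curve with itself. We shrink the linkage and let only the curve $P$ walk through it. At each visit to a joint, $P$ runs out and back along a long spike. The curve $Q$ stays far from the linkage and touches only the tips of the spikes, where it forces all spikes of the same joint to coincide. The directions of the spikes are free, so we can fan them out regardless of the shape of the linkage. Table~\ref{tab} compares the two proofs.

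Section~\ref{sec:cont} proves the result for diagrams (Theorem~\ref{thm:cont}) and Section~\ref{sec:disc} proves it for matrices (Theorem~\ref{thm:disc}). The new step is the reduction in Lemma~\ref{lem:red}. No lemma of~\cite{ABMRW} is used. The only fact we need about linkages is Schaefer's theorem that their unrestricted realizability in the plane is \ER-hard. Appendix~\ref{app} derives that too, in about a page, from a standard problem on polynomial equations.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|}\hline
 & Akitaya et al.~\cite{ABMRW} & This paper\\\hline\hline
Input linkage & noncrossing, with further promises & arbitrary\\\hline
Gadgets in the diagram & edge, rigid vertex, angle, dimension & diamond\\\hline
Analysis of a cell & placement recovered from an ellipse & triangle inequality\\\hline
Encoding for $d>2$ & recursive & unchanged\\\hline
\end{tabular}
\caption{The two reductions for continuous curves.}\label{tab}
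\end{table}

\paragraph{Related problems.}
The two versions draw on different lines of earlier work.

\textbf{Distance Geometry.}
Realizing a graph with prescribed edge lengths was shown NP-hard by Saxe~\cite{Saxe} and \ER-hard in the plane by Schaefer~\cite{Sch}. Akitaya et al.\ extended the latter result to $\R^d$ using a gadget of Saxe, and our Lemma~\ref{lem:lift} is a one-step version of their argument. From~\cite{ABMRW} we also take the ideas of tracing a linkage by a curve and of superimposing segments by means of a white slab. The 2024 compendium~\cite[CG-Open5]{SCM} lists diagram realizability as open, because of a doubt about the linkage result used in~\cite{ABMRW}. The full version of~\cite{Abel} has appeared since then, but our proof does not depend on it.

\textbf{Unit Balls.}
Realizing a matrix means realizing a hypergraph by points and unit balls. Hardness results of this kind are also due to Peters~\cite{Pet} and to Bertschinger et al.~\cite{BEKMW}. Like~\cite{ABMRW}, we follow the method of McDiarmid and M\"uller~\cite{MM} and Kang and M\"uller~\cite{KM}, and we claim no new idea in this part.

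\section{Preliminaries}

The dimension $d\ge2$ is fixed, $[n]=\{1,\dots,n\}$, and input numbers are rational.

\paragraph{Continuous case.}
Polygonal curves are parameterized by arc length. As in~\cite{ABMRW}, they may cross and overlap. The \emph{free space} of $P$ and $Q$ is
\[F_\eps(P,Q)=\{(s,t):\|P(s)-Q(t)\|\le\eps\}.\]
A \emph{diagram} consists of a number $\eps>0$, a rectangular grid with given column widths and row heights, and a \emph{white} subset of the rectangle. In each cell the white set is given by an inequality $g(s,t)\le0$ of degree at most two. This covers empty cells, full cells, cropped ellipses and slabs. Curves $P,Q$ \emph{realize} the diagram if the segment lengths of $P$ are the column widths, those of $Q$ are the row heights, and $F_\eps(P,Q)$ is the white set.

\paragraph{Partially full cells.}
Our diagrams have just one kind of nonempty cell, with a white triangle in a corner. It makes two segments collinear and overlapping in a piece of length $1$.

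\begin{lemma}\label{lem:cell}
Let $A,B\colon[0,L]\to\R^d$ be segments parameterized by arc length, where $L\ge2$. The following are equivalent.
\begin{enumerate}
\item[(i)] $F_1(A,B)=\{(s,t)\in[0,L]^2:s+t\le2\}$.
\item[(ii)] $F_1(A,B)$ contains $(0,0)$, $(2,0)$ and $(0,2)$.
\item[(iii)] $A(0)=B(1)$ and $A(1)=B(0)$.
\end{enumerate}
In particular, if they hold, then $B$ determines $A$.
\end{lemma}

\begin{proof}
Clearly (i) implies (ii). Under (ii), the points $A(0)$ and $A(2)$ are at distance $2$ from each other and at distance at most $1$ from $B(0)$. So $B(0)$ is their midpoint $A(1)$. Symmetrically $A(0)=B(1)$, which gives (iii). Under (iii) we have $A(s)-B(t)=(s+t-1)u$ for the unit vector $u=A(1)-A(0)$, and (i) follows. Finally, the affine map $A$ is determined by $A(0)$ and $A(1)$.
\end{proof}

\paragraph{Discrete case.}
Point sequences $(p_1,\dots,p_n)$ and $(q_1,\dots,q_m)$ \emph{realize} a matrix $M\in\{0,1\}^{n\times m}$ if $M_{ij}=1$ holds exactly when $\|p_i-q_j\|\le\eps$. By scaling, realizability does not depend on the value of $\eps>0$.

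\section{\ER-Completeness for Continuous Curves}\label{sec:cont}

Containment in \ER{} is routine (Lemma~\ref{lem:member} in Appendix~\ref{app}), so we concentrate on hardness. A \emph{linkage} is a connected graph $G$ with positive rational edge lengths $\ell$. A \emph{realization} in $\R^d$ assigns a point $x_v$ to each vertex $v$ so that $\|x_u-x_v\|=\ell(uv)$ for all edges $uv$. Points may coincide and edges may cross.

\begin{theorem}[Schaefer~\cite{Sch}; proved in Appendix~\ref{app}]\label{thm:link}
Realizability of linkages in $\R^2$ is \ER-hard.
\end{theorem}

\paragraph{Reduction description.}
Let $G$ be a linkage with vertex set $[n]$. By attaching leaves and scaling, we may assume that $n\ge6$ and that the edge lengths sum to $1$. Choose a walk $v_0,\dots,v_k$ that uses every edge, for instance an Euler tour of the doubled graph. Put $\eps=1$ and $L=2n+1$.

A \emph{spike} is a pair of consecutive segments of length $L$, and its \emph{tip} is the vertex between them. The diagram $D(G)$ is defined as follows; see Figure~\ref{fig}.
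\begin{itemize}
\item \emph{Columns.} The curve $P$ has $k+1$ spikes, labelled $v_0,\dots,v_k$. Between the spikes for $v_{h-1}$ and $v_h$ it has a \emph{bar}, which is one segment of length $\ell(v_{h-1}v_h)$.
\item \emph{Rows.} The curve $Q$ has $n$ spikes, labelled $1,\dots,n$. Between consecutive spikes it has an \emph{elbow}, which is a pair of segments of length $8$.
\item \emph{White set.} If a spike of $P$ and a spike of $Q$ have the same label, and their tips have parameters $s_0$ and $t_0$, then the diamond $|s-s_0|+|t-t_0|\le2$ is white. Nothing else is white.
\end{itemize}
The diagram has $(3k+2)\times(4n-2)$ cells and can be computed in polynomial time. We parameterize each segment of a spike starting from the tip. Then each of the four cells that meet a diamond is the cell of Lemma~\ref{lem:cell}(i).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.65]
\fill[gray!35] (-2,0) rectangle (2,4);
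\filldraw[fill=white] (-.8,2)--(0,2.8)--(.8,2)--(0,1.2)--cycle;
\draw (-2,0) rectangle (2,4) (0,0)--(0,4) (-2,2)--(2,2);
\begin{scope}[xshift=8cm]
\draw[orange,thick] (35:.5)--(90:.5)--(145:.5)--cycle;
\foreach \a in {35,90,145}{
  \draw[orange,line width=2pt] (\a:.5)--(\a:2.25);
  \draw[blue,thick] (\a:1.85)--(\a:3.6);}
\draw[blue,thick] (35:3.6)--(62:4.3)--(90:3.6)--(118:4.3)--(145:3.6);
\node at (1.3,.3) {$P$}; \node at (3.2,3.2) {$Q$};
\end{scope}
\end{tikzpicture}
\caption{Left: the four cells of two spikes with the same label. Right: sketch of a realization. The bars of $P$ form the small linkage at the bottom, and the elbows of $Q$ run along the outside.}\label{fig}
\end{figure}

\begin{lemma}\label{lem:red}
For every $d\ge2$, the diagram $D(G)$ is realizable in $\R^d$ if and only if $G$ is.
\end{lemma}

\begin{proof}
Suppose that $P,Q$ realize $D(G)$. For $j\in[n]$, let $B_j$ be one of the two segments in the spike of $Q$ labelled $j$. By Lemma~\ref{lem:cell}, all segments in the spikes of $P$ labelled $j$ are equal to one segment $A_j$, determined by $B_j$. So all these spikes start and end at the same point $x_j=A_j(L)$. Every edge $uv$ occurs in the walk, and its bar is a segment of length $\ell(uv)$ joining $x_u$ and $x_v$. Hence the points $x_j$ realize $G$.

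Conversely, let $x_1,\dots,x_n$ realize $G$, with $x_1=0$. As $G$ is connected and has total length $1$, the realization lies in the unit ball. Let $u_j=(\cos\frac{j\pi}{n},\sin\frac{j\pi}{n},0,\dots,0)$, and for $s,t\in[0,L]$ set
\[A_j(s)=x_j+(L-s)u_j,\qquad B_j(t)=x_j+(L-1+t)u_j .\]
The curve $P$ follows the walk, and at each visit to $x_j$ it runs out and back along $A_j$. The $j$th spike of $Q$ runs along $B_j$ from $B_j(L)$ to $B_j(0)$ and back. Since $d\ge2$ and
\[\|B_j(L)-B_{j+1}(L)\|\le 2+(2L-1)\frac{\pi}{n}=2+4\pi+\frac{\pi}{n}<16,\]
consecutive spikes of $Q$ can be joined by an elbow. The segments $A_j,B_j$ satisfy Lemma~\ref{lem:cell}(iii), so spikes with equal labels produce exactly the required diamonds. It remains to see that every other pair of points $p\in P$, $q\in Q$ has distance greater than $1$.

\emph{Case 1: $q$ is on an elbow.} Then $q$ is within distance $8$ of some $B_j(L)$, so $\|q\|\ge2L-10$. Since $\|p\|\le L+1$, we get $\|p-q\|\ge L-11\ge2$.

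\emph{Case 2: $q$ is on $B_j$, and $p$ is on a bar or on a spike with another label.} Then $q$ is within distance $1$ of a point $\lambda u_j$ with $\lambda\ge L-1=2n$, and $p$ is within distance $1$ of a line $\R u_i$ with $i\ne j$. The distance from $\lambda u_j$ to this line is at least $2n\sin\frac{\pi}{n}\ge4$. Hence $\|p-q\|\ge2$.
\end{proof}

Together with Theorem~\ref{thm:link}, this proves hardness in the plane.

\subsection{Higher Dimensions}

Lemma~\ref{lem:red} holds in every dimension, so only the linkage has to be lifted. Following~\cite{Saxe,ABMRW}, we do this with rigid rectangles.

\begin{lemma}\label{lem:lift}
Realizability of linkages in $\R^d$ is \ER-hard for every $d\ge3$.
\end{lemma}

\begin{proof}
Scale a given linkage $G$ so that no edge is longer than $6$. Join the ends of each edge by a new path of two \emph{marked} edges of length $3$. This does not affect realizability in $\R^2$, and the marked edges connect all vertices. Now extend each vertex $v=v^0$ to a clique $v^0,\dots,v^{d-2}$ with edges of length $4$. For each marked edge $uv$, join $u^i$ to $v^j$ by an edge of length $3$ if $i=j$ and of length $5$ otherwise. Call the result $G'$.

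Let $z_0,\dots,z_{d-2}\in\R^{d-2}$ be the vertices of a regular simplex of side $4$. A realization $x$ in the plane gives the realization $v^i\mapsto(x_v,z_i)$ of $G'$ in $\R^d$.

Conversely, take a realization of $G'$ in $\R^d$ and identify vertices with their positions. For a marked edge $uv$ and $i\ge1$, the points $u^0,v^0,v^i,u^i$ have the six distances of a $3\times4$ rectangle, so they form one. Thus $v^i-v^0=u^i-u^0$, and this vector is orthogonal to $v^0-u^0$. By connectivity, $w_i=v^i-v^0$ does not depend on $v$, and all points $v^0$ lie in one translate of $\{w_1,\dots,w_{d-2}\}^\perp$. The $w_i$ are linearly independent, being the edges at one vertex of a regular simplex. So this translate is a plane, and $G$ is realized in it. The claim follows from Theorem~\ref{thm:link}.
\end{proof}

\begin{theorem}\label{thm:cont}
For every fixed $d\ge2$, realizability of free space diagrams in $\R^d$ is \ER-complete.
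\end{theorem}

\begin{proof}
Realizability of linkages in $\R^d$ is hard by Theorem~\ref{thm:link} and Lemma~\ref{lem:lift}, and it reduces to realizability of diagrams by Lemma~\ref{lem:red}. Lemma~\ref{lem:member} gives containment.
\end{proof}

Akitaya et al.\ also ask about inputs that describe only the cell boundaries. The three points in Lemma~\ref{lem:cell}(ii) lie on the boundary of the cell, and they are all that the first half of the proof of Lemma~\ref{lem:red} needs. So the problem remains \ER-hard when the grid is given but colours are prescribed only on the grid lines.

\section{\ER-Completeness for Discrete Curves}\label{sec:disc}

Call a nonempty set $S\subseteq\{-,+\}^n$ \emph{$d$-realizable} if there are affine functions $f_1,\dots,f_n$ on $\R^d$ and points $q_\sigma\in\R^d$, for $\sigma\in S$, such that each $f_i(q_\sigma)$ has sign $\sigma_i$. These inequalities are strict, so the $f_i$ can be perturbed to be nonconstant, and then they describe oriented hyperplanes. We use the hardness of simple pseudoline stretchability~\cite{Mnev,Shor} in the following form.

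\begin{theorem}[Kang and M\"uller~\cite{KM}; see also~\cite{Pet}]\label{thm:sign}
Deciding whether a given set $S\subseteq\{-,+\}^n$ is $2$-realizable is \ER-hard.
\end{theorem}

\paragraph{Reduction.}
The matrix $M(S)$ has a row for each $(i,\tau)\in[n]\times\{-,+\}$ and a column for each $\sigma\in S$. The corresponding entry is $1$ if and only if $\sigma_i=\tau$.

\begin{theorem}\label{thm:disc}
For every fixed $d\ge2$, realizability of free space matrices in $\R^d$ is \ER-complete.
\end{theorem}

\begin{proof}
Each entry of a matrix imposes one quadratic inequality on the coordinates, which gives containment.

We claim that $S$ is $d$-realizable if and only if $S\times\{-,+\}$ is $(d+1)$-realizable. For one direction, use the points $(q_\sigma,\pm1)$ and let $f_{n+1}$ be the new coordinate. For the other, the segment from $q_{(\sigma,-)}$ to $q_{(\sigma,+)}$ meets the hyperplane $f_{n+1}=0$. By convexity, $f_1,\dots,f_n$ have signs $\sigma$ at the intersection, so $S$ is realized in that hyperplane. By Theorem~\ref{thm:sign} and induction, $d$-realizability is \ER-hard for every fixed $d\ge2$.

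It remains to show that $M(S)$ is realizable in $\R^d$ if and only if $S$ is $d$-realizable. If points $p_{i,\tau}$ and $q_\sigma$ realize $M(S)$, then $f_i(x)=\|x-p_{i,-}\|^2-\|x-p_{i,+}\|^2$ is affine and has sign $\sigma_i$ at $q_\sigma$. Conversely, let $S$ be realized by points $q_\sigma$ and functions $f_i(x)=\langle u_i,x-c_i\rangle$ with $\|u_i\|=1$. For $p_{i,\pm}=c_i\pm ru_i$ we have
\[\|q_\sigma-p_{i,\pm}\|^2-r^2=\|q_\sigma-c_i\|^2\mp2rf_i(q_\sigma).\]
For large $r$, this is negative when $\sigma_i=\pm$ and positive otherwise. After scaling by $\eps/r$, the points realize $M(S)$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Abel} Z.~Abel, E.~D. Demaine, M.~L. Demaine, S.~Eisenstat, J.~Lynch, and T.~B. Schardl. Who needs crossings?: Noncrossing linkages are universal, and deciding (global) rigidity is hard. \emph{J. Comput. Geom.} 16(1), 2025. Preliminary version in SoCG 2016.
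\bibitem{AAM} M.~Abrahamsen, A.~Adamaszek, and T.~Miltzow. The art gallery problem is \ER-complete. In \emph{STOC}, 2018. arXiv:1704.06969.
\bibitem{ABMRW} H.~A. Akitaya, M.~Buchin, M.~Mirzanezhad, L.~Ryvkin, and C.~Wenk. Realizability of free spaces of curves. In \emph{ISAAC}, LIPIcs 283, 3:1--3:20, 2023. arXiv:2311.07573.
\bibitem{AG} H.~Alt and M.~Godau. Computing the Fr\'echet distance between two polygonal curves. \emph{Int. J. Comput. Geom. Appl.} 5:75--91, 1995.
\bibitem{BEKMW} D.~Bertschinger, N.~El Maalouly, L.~Kleist, T.~Miltzow, and S.~Weber. The complexity of recognizing geometric hypergraphs. \emph{Innov. Graph Theory} 2:157--190, 2025.
\bibitem{KM} R.~J. Kang and T.~M\"uller. Sphere and dot product representations of graphs. \emph{Discrete Comput. Geom.} 47(3):548--568, 2012.
\bibitem{KapM} M.~Kapovich and J.~J. Millson. Universality theorems for configuration spaces of planar linkages. \emph{Topology} 41:1051--1107, 2002.
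\bibitem{LS} A.~Lubiw and M.~Schaefer. Recognizing penny and marble graphs is hard for existential theory of the reals. arXiv:2508.10136, 2025.
\bibitem{MM} C.~McDiarmid and T.~M\"uller. Integer realizations of disk and segment graphs. \emph{J. Combin. Theory Ser. B} 103:114--143, 2013.
\bibitem{Mnev} N.~E. Mn\"ev. The universality theorems on the classification problem of configuration varieties and convex polytopes varieties. In \emph{Topology and Geometry: Rohlin Seminar}, 527--543. Springer, 1988.
\bibitem{Pet} D.~Peters. Recognising multidimensional Euclidean preferences. In \emph{AAAI}, 2017. arXiv:1602.08109.
\bibitem{Saxe} J.~B. Saxe. Embeddability of weighted graphs in $k$-space is strongly NP-hard. In \emph{Proc. 17th Allerton Conference}, 480--489, 1979.
\bibitem{Sch} M.~Schaefer. Realizability of graphs and linkages. In \emph{Thirty Essays on Geometric Graph Theory}, 461--482. Springer, 2013.
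\bibitem{SCM} M.~Schaefer, J.~Cardinal, and T.~Miltzow. The existential theory of the reals as a complexity class: A compendium. arXiv:2407.18006, 2024.
\bibitem{Shor} P.~W. Shor. Stretchability of pseudolines is NP-hard. In \emph{Applied Geometry and Discrete Mathematics}, 531--554. AMS, 1991.
\bibitem{Tar} A.~Tarski. \emph{A Decision Method for Elementary Algebra and Geometry}. University of California Press, 1951.
\end{thebibliography}

\appendix
\section{Omitted Proofs from Section~\ref{sec:cont}}\label{app}

\subsection{Containment}

\begin{lemma}\label{lem:member}
For fixed $d$, realizability of diagrams in $\R^d$ is in \ER.
\end{lemma}

\begin{proof}
We quantify existentially over the vertices of the two curves. Consider a cell of width $w$ and height $h$ with white set $g\le0$. Segments $pp'$ and $qq'$ realize it if and only if $\|p-p'\|^2=w^2$, $\|q-q'\|^2=h^2$, and
\[\forall\lambda,\mu\in[0,1]:\quad \|p+\lambda(p'-p)-q-\mu(q'-q)\|^2\le\eps^2\iff g(\lambda w,\mu h)\le0 .\]
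Regard $w,h,\eps$ and the six coefficients of $g$ as variables. Then this is one fixed first-order formula over the reals, so by Tarski's theorem~\cite{Tar} it is equivalent to one fixed quantifier-free formula. Substitute the data of each cell and take the conjunction.
\end{proof}

\subsection{Linkages in the Plane}

A reader who accepts Schaefer's theorem can skip this part. We reduce from ETR-INV, which is \ER-complete~\cite{AAM}. It asks whether a system of equations of the forms $x=1$, $x+y=z$ and $xy=1$ has a solution with all variables in $[\frac12,2]$. The gadgets are the classical pantograph and Peaucellier inversor, protected against degenerate positions in the manner of Kapovich and Millson~\cite{KapM}. Lubiw and Schaefer~\cite{LS} also start from ETR-INV, for linkages with angle constraints.

\begin{proof}[Proof of Theorem~\ref{thm:link}]
We identify vertices with their positions. Every copy of a gadget has its own new vertices, so different copies can be placed independently.

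\smallskip\noindent\textbf{Range.}
Let $0\le\alpha<\beta$. A path from $a$ to $b$ with two edges of lengths $(\beta\pm\alpha)/2$ can be placed if and only if $\alpha\le\|a-b\|\le\beta$.

\smallskip\noindent\textbf{Midpoint.}
A \emph{rod} $(p,q,r)$ is a triangle with $\ell(pq)=\ell(qr)=2$ and $\ell(pr)=4$. It forces $q=(p+r)/2$. Given $a,b,m$, add vertices $a',b',e,g$, rods $(a,a',e)$, $(b,b',e)$, $(g,m,b')$, and edges $ag$, $a'm$ of length $2$. Then $m-a'$ is the average of $g-a$ and $b'-e$. All three vectors have length $2$, so they are equal. Hence $m=a'+b'-e=(a+b)/2$.

Conversely, let $m=(a+b)/2$ and $\|a-b\|\le8$. Place $e$ at distance $4$ from $a$ and $b$, let $a',b'$ be the midpoints of $ae$ and $be$, and put $g=a+b'-e$. This realizes the gadget.

Two midpoint gadgets with a common new vertex $m$ form a \emph{sum gadget}. It forces $a_1+b_1=a_2+b_2$, and it can be placed whenever this equation holds and $\|a_i-b_i\|\le8$ for $i=1,2$.

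\smallskip\noindent\textbf{Inversion.}
Given $c,x,y$, add vertices $b,b'$, each joined to $c$ by an edge of length $\frac{13}5$ and to $x$ by an edge of length $\frac{12}5$. Use the previous gadgets to impose $1\le\|b-b'\|\le5$ and $x+y=b+b'$. Let $m=(b+b')/2$ and $h=\|b-m\|>0$. The points $c$ and $x$ lie on the perpendicular bisector of $bb'$, and so does $y=2m-x$. Moreover,
\[\langle x-c,y-c\rangle=\|m-c\|^2-\|m-x\|^2=\bigl((\tfrac{13}5)^2-h^2\bigr)-\bigl((\tfrac{12}5)^2-h^2\bigr)=1 .\]
So $y$ is the image of $x$ under inversion in the unit circle about $c$.

Conversely, let $y$ be this image and let $r=\|x-c\|\in[\frac13,3]$. The point $m=(x+y)/2$ has distance $\mu=(r+1/r)/2\in[1,\frac53]$ from $c$, and $\|m-x\|^2=\mu^2-1$. Place $b,b'$ on the perpendicular to the line $cx$ through $m$, on opposite sides of $m$ at distance $h=\sqrt{(13/5)^2-\mu^2}\in[1,\frac{12}5]$. The four edges have the right lengths, and the range and sum gadgets can be placed.

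\smallskip\noindent\textbf{Line.}
Fix one triangle $o,c,c'$ with $\ell(oc)=1$ and $\ell(oc')=\ell(c'c)=\frac12$. Let $\Lambda$ be the line through $o$ perpendicular to $oc$. Inversion in the unit circle about $c$ exchanges $\Lambda$ with the circle of radius $\frac12$ about $c'$, with the point $c$ removed. Given $x$, add a vertex $x^*$, an edge $c'x^*$ of length $\frac12$, and an inversion gadget on $c,x,x^*$. This forces $x\in\Lambda$. It can be placed for every $x\in\Lambda$ with $\|x-o\|\le2$, since then $1\le\|x-c\|\le\sqrt5$.

\smallskip\noindent\textbf{Assembly.}
Create a vertex for each variable, and a vertex $w$ with $\ell(ow)=1$. Force all of them onto $\Lambda$, and identify $\Lambda$ with $\R$ so that $o=0$ and $w=1$. For each variable $x$, impose $\frac12\le\|x-o\|\le2$ and $0\le\|x-w\|\le1$, which together say that $x\in[\frac12,2]$. Encode $x=1$ by an edge $ox$ of length $1$, encode $x+y=z$ by a sum gadget for $x+y=z+o$, and encode $xy=1$ by an inversion gadget on $o,x,y$.

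The linkage is connected and has linear size, and every realization gives a solution of the system. Conversely, a solution in $[\frac12,2]$ satisfies the placement condition of every gadget, so it extends to a realization.
\end{proof}

\end{document}
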